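\documentclass[11pt,a4paper]{amsproc}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{ut}{Theorem}
\newtheorem{uc}[ut]{Corollary}
\newtheorem{up}[ut]{Proposition}
\newtheorem{ul}[ut]{Lemma}
\newtheorem{uobs}[ut]{Observation}

\theoremstyle{definition}
\newtheorem{ue}{Example}
\newtheorem{ur}{Remark}

\begin{document}

\title[Dense semicontinua in the closure of a plane ray]{Dense semicontinua in the closure \\ of a self-entwined plane ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}We prove that the closure of a self-entwined ray in the $2$-sphere either is a union of two indecomposable continua, or contains continuum many mutually disjoint dense semicontinua which miss the ray. Neither alternative can be omitted. This strengthens Lipham's theorem that the closure is non-Suslinian.
\end{abstract}

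\maketitle

\section{Introduction}

An indecomposable continuum falls into uncountably many composants, all of them dense. The subject of this paper is how much of that picture is forced by a single plane ray that limits onto itself. We show that the closure of such a ray consists of at most two continua, each carrying a family of sets which behave like composants. This is so even when the closure has no indecomposable subcontinuum.

\subsection{Terminology}We work in the sphere $S^2=\mathbb R^2\cup\{\infty\}$, and closures are taken there. A \textbf{ray} is the image $X$ of a continuous injection $f$ defined on $[0,\infty)$. It is \textbf{self-entwined} if $f[N,\infty)$ is dense in $X$ for every $N$; equivalent conditions are listed in \cite[Proposition 2]{lip}.

By a \textbf{continuum} we mean a compact connected metric space. It is \textbf{decomposable} if two of its proper subcontinua cover it, and \textbf{indecomposable} otherwise. It is \textbf{non-Suslinian} if uncountably many of its non-degenerate subcontinua are mutually disjoint. A \textbf{semicontinuum} is a set $S$ in which every two points lie in a continuum contained in $S$. The maximal semicontinua in a set are its \textbf{continuum components}. We write $\mathfrak c=2^{\aleph_0}$.

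\subsection{Motivation and main result}
Lipham \cite{lip} proved that the closure of a self-entwined plane ray is non-Suslinian, settling a question from \cite{lip2}. That theorem produces disjoint continua somewhere in the closure. It does not say how far they extend, and it carries no information when the closure is, for instance, the Sierpi\'nski carpet or the whole sphere. Our result is global.

\begin{ut}\label{t1}If $X$ is a self-entwined ray in $S^2$, then at least one of the following holds.
\begin{itemize}
\item[\textnormal{(a)}] $\overline X\setminus X$ contains $\mathfrak c$ semicontinua, each dense in $\overline X$, which lie in different continuum components of $S^2\setminus X$.
\item[\textnormal{(b)}] $\overline X$ is indecomposable or is the union of two indecomposable continua.
\end{itemize}
\end{ut}

\begin{uc}\label{c2}Let $X$ be a self-entwined ray in $S^2$.
\begin{itemize}
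\item[\textnormal{(i)}] $\overline X$ is the union of two non-degenerate continua (possibly equal), each of which contains $\mathfrak c$ pairwise-disjoint dense semicontinua.
\item[\textnormal{(ii)}] Every non-empty open subset of $\overline X$ contains $\mathfrak c$ pairwise-disjoint non-degenerate continua.
\item[\textnormal{(iii)}] Suppose that $\overline X$ has no non-degenerate indecomposable subcontinuum, or is connected im-kleinen at a dense set of points. Then \textnormal{(a)} holds.
\item[\textnormal{(iv)}] If \textnormal{(a)} holds, then no set of fewer than $\mathfrak c$ points separates $\overline X$, and for each $\varepsilon>0$ there are $\mathfrak c$ pairwise-disjoint subcontinua which are $\varepsilon$-dense in $\overline X$.
\end{itemize}
\end{uc}

Lipham's theorem is item (ii) applied to $\overline X\setminus\{\infty\}$. Item (i) is much more restrictive than being non-Suslinian. For example, in the Cantor fan every somewhere dense semicontinuum contains the vertex. By (iii), the complement of any dense self-entwined ray in the sphere or the carpet has $\mathfrak c$ dense continuum components.

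\subsection{Context and limitations}
Curry \cite{cur} proved that $\overline X$ is indecomposable when it is a $1$-dimensional plane continuum with finitely many complementary components (see also \cite[\S1.3]{lip}). In that case (i) follows from Mazurkiewicz's theorem \cite{maz} that a non-degenerate indecomposable continuum has $\mathfrak c$ composants; these are pairwise-disjoint dense semicontinua. Theorem \ref{t1} needs neither of Curry's hypotheses. The last clause of (a) is in the spirit of Krasinkiewicz's work on internal composants \cite{kra}, and the form of (b) is familiar from theorems of Kuratowski \cite{kur} and Rutt \cite{rut} on boundaries of plane domains. Lipham has recently shown that homeomorphisms which are weakly mixing or have positive entropy also force a continuum to be non-Suslinian \cite{lip3}. No homeomorphism is available in our setting.

Both alternatives in Theorem \ref{t1} are needed. In Example \ref{e1} a countable set separates $\overline X$, so (a) fails and one continuum does not suffice in (i). In Example \ref{e2} the closure is hereditarily decomposable, so (b) fails. In case (b) we do not claim that the semicontinua in (i) miss $X$. Planarity is essential, since an example of Tymchatyn in $\mathbb R^3$ has Suslinian closure (see \cite[\S1.3]{lip}).

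From \cite{lip} we borrow two ideas: two-sided limit points, and a Cantor tree of regions bounded by arcs of the ray. We also use the Poincar\'e--Bendixson device of closing an arc of the ray with a transversal. The new ingredients are a dichotomy for the order in which the ray crosses a strip, and two lemmas which lengthen and separate the regions of the tree. The proof does not rely on the main theorem of \cite{lip}.

\section{Preliminaries}

Through Section 5, $X$ is a self-entwined ray in $S^2$ with parametrization $f$. Thus every open set which meets $\overline X$ contains $f(t)$ for arbitrarily large $t$.

\subsection{Polygonal rays} An arc \textbf{spans} a closed disc if it lies in the disc and meets the boundary exactly in its endpoints. We use two forms of the Schoenflies theorem. Every plane arc is ambiently homeomorphic to a segment. Two arcs which span a disc and have the same endpoints are equivalent under a homeomorphism of the disc that fixes the boundary.

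\begin{up}\label{p3}There is a homeomorphism $h$ of $S^2$ such that $hf[0,n]$ is a polygonal arc in $\mathbb R^2$ for every $n\geq1$.\end{up}

\begin{proof}By the Baire category theorem $X\neq S^2$, so we may assume that $\infty\notin X$ and that $f[0,1]$ is polygonal. Suppose $f[0,n]$ is polygonal. Put $A=f[0,n+3]$ and take a fine subdivision $n-\frac12=t_0<\dots<t_k=n+2$.

For $j\geq 1$ choose tiny disjoint discs about the points $f(t_j)$, each meeting $A$ in a spanning arc. After a homeomorphism supported in these discs, $A$ is polygonal near every $f(t_j)$. Next choose small discs $Q_j$ with disjoint interiors, such that $Q_j\cap A=f[t_j,t_{j+1}]$ spans $Q_j$. This arc is polygonal near its endpoints, so $Q_j$ is spanned by a polygonal arc with the same endpoints. Move the first arc onto the second within $Q_j$.

We have made $f[0,n+1]$ polygonal by a homeomorphism which fixes $\infty$ and each point of $f[0,n-1]$, and which is as close to the identity as we please. Repeat this for $n=1,2,\ldots$. If each homeomorphism is close enough to the identity, then the compositions converge to a homeomorphism $h$ (the inductive convergence criterion \cite[\S1.6]{mil}).\end{proof}

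Theorem \ref{t1} is topological, so \textit{we assume from now on that every $f[0,n]$ is a polygonal arc in $\mathbb R^2$}.

A polygonal open arc or simple closed curve in $\mathbb R^2$ (with finitely many edges) is \textbf{transverse} if it contains no vertex of $X$, has no corner in $X$, and has no edge parallel to an edge of $X$. Here $f(0)$ counts as a vertex. As $X$ has only countably many edges, transversality can be arranged by a small perturbation. A transverse curve meets each $f[0,N]$ in a finite set, and the ray crosses it at every common point. A \textbf{transverse disc} is a closed disc in $\mathbb R^2$ with transverse boundary.

\subsection{Crosscuts} For $N>0$ let $\Omega_N=S^2\setminus f[0,N]$. Note that $f(N,\infty)\subset\Omega_N$. Cutting the sphere along $f[0,N]$ produces a closed disc $\Delta_N$ with interior $\Omega_N$, whose boundary consists of a left copy and a right copy of $f[0,N]$.

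A \textbf{crosscut} of $\Omega_N$ is a transverse open arc in $\Omega_N$ with both endpoints in $f[0,N]$. Given finitely many disjoint crosscuts, the components of the rest of $\Omega_N$ are called \textbf{regions}. In $\Delta_N$ the crosscuts become chords. So each crosscut separates $\Omega_N$ and borders exactly two regions. If $W$ is a region and $\widehat W$ is its union with the crosscuts bordering it, then each component of $\Omega_N\setminus \widehat W$ is attached to $\widehat W$ along just one crosscut.

\begin{up}\label{p4}Suppose that the crosscuts bordering a region $W$ are divided into two classes. Every arc in $\Omega_N$ which meets both classes has a subarc with one endpoint in each class and all other points in $W$.\end{up}

\begin{proof}Take a minimal subarc meeting both classes. Apart from its endpoints it lies in $W$ or in one component of $\Omega_N\setminus\widehat W$. In the latter case both endpoints would be on the same crosscut.\end{proof}

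\subsection{Strips, bands and ladders} A \textbf{strip} is a copy $\Sigma\subset S^2$ of $[0,1]\times(0,1)$ whose two boundary lines, called its \textbf{ends}, are transverse open arcs. For example, a region together with two of its bordering crosscuts is a strip.

A \textbf{crossing} of $\Sigma$ is an arc $f[a,b]\subset\Sigma$ which has an endpoint in each end and otherwise misses the ends. By transversality the crossings are pairwise disjoint, and each $f[0,N]$ meets only finitely many of them. They are linearly ordered by their position in $\Sigma$.

Two crossings $\gamma,\gamma'$ and the part of $\Sigma$ between them form a closed disc $[\gamma,\gamma']$, which we call a \textbf{band}. Its boundary consists of the two \textbf{sides} $\gamma,\gamma'$ and two \textbf{ends}, which lie in the ends of $\Sigma$. Since $f$ is injective, the ray enters and leaves a band only through its ends. The crossings of a band are those crossings of $\Sigma$ which it contains, and any two of them determine a \textbf{sub-band}. A band is \textbf{rich} if it has infinitely many crossings.

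\begin{uobs}\label{o5}If a family of bands in one strip is pairwise disjoint, then each $f[0,N]$ meets only finitely many of its members.\end{uobs}

\begin{proof}If $f[0,N]$ meets a band, then it lies in that band or meets one of its ends. And $f[0,N]$ has only finitely many points in the ends of the strip.\end{proof}

A \textbf{ladder} is a strictly monotone sequence $\gamma_1,\gamma_2,\ldots$ of crossings of some strip, such that for each $i$ no crossing lies between $\gamma_i$ and $\gamma_{i+1}$. We will see that (b) holds if $X$ has a ladder, and that (a) holds if it has none.

\subsection{Left and right times} Let $t>0$. Every small open round disc centered at $f(t)$ meets $f[0,t+1]$ in two radii. These divide it into a left and a right open \textbf{sector}, according to the orientation of the ray. For any given $N$, all sufficiently small sectors at $f(t)$ miss $f[0,N]$.

Call $t$ a \textbf{left time} if every left sector at $f(t)$ meets $X$, and define \textbf{right time} likewise. If $t$ is both, it is \textbf{two-sided}. The set of left times and the set of right times are closed in $(0,\infty)$. They cover $(0,\infty)$ because $X$ is self-entwined.

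\subsection{Notation} The interior of $A$ in $S^2$ is $A^{\mathrm o}$. The sets of binary sequences of length $n$ and of infinite length are $2^n$ and $2^\omega$. We write $\sigma^\frown i$ for $\sigma$ followed by $i$, and $\tau|n$ for the initial part of $\tau$ of length $n$.

\section{Rays that have a ladder}

In this section $\gamma_1,\gamma_2,\ldots$ is a ladder. Put
$$B_i=[\gamma_i,\gamma_{i+1}]\quad\text{and}\quad \Lambda_k=\bigcup_{i\geq k}B_i.$$
Each $\Lambda_k$ is connected. By Observation \ref{o5}, applied to the even and to the odd indices, any given $f[0,N]$ misses $\Lambda_k$ for large $k$.

\begin{ul}\label{l6}For each $k$, all sufficiently large two-sided times $t$ satisfy $f(t)\in\Lambda_k$.\end{ul}

\begin{proof}Fix $i$, and write the sides of $B=B_i$ as $f[a,b]$ and $f[a',b']$ with $b<a'$. We claim that $f(t)\in B$ for every two-sided $t\in[a,b']$. This will suffice. Indeed, the intervals $[a,b']$ belonging to consecutive indices overlap, so their union over $i\geq k$ is an unbounded interval.

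Choose $N>b'$ with $f(N)\notin B$. Apart from the sides, $f[0,N]\cap B$ consists of finitely many disjoint arcs, none of which meets both ends of $B$. Hence there is a transverse open arc $\eta\subset B^{\mathrm o}\setminus f[0,N]$ joining points $f(u)$ and $f(u')$, where $a<u<b$ and $a'<u'<b'$. Let $J$ be the simple closed curve $\eta\cup f[u,u']$.

Suppose $s>N$ and $f(s)\notin B$. Then $f[N,s]\cap B$ is a finite union of disjoint arcs. Each has both endpoints in the same end of $B$, since the sides are the only crossings of $B$. So each crosses $\eta$ an even number of times. As $f[N,s]$ misses $f[u,u']$, the points $f(s)$ and $f(N)$ lie in the same component of $S^2\setminus J$. Let $O$ be the other component. We have shown that $O\setminus B$ misses $f[N,\infty)$.

Now let $t\in[a,b']$ with $f(t)\notin B$. Then $b<t<a'$, and on one side of $f(t)$ a small sector lies in $O\setminus B$ and misses $f[0,N]$. This sector misses $X$, so $t$ is not two-sided.\end{proof}

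\begin{ul}\label{l7}Every open set which meets $\overline X$ contains an open set which meets $\overline X$ and misses some $\Lambda_k$.\end{ul}

\begin{proof}By monotonicity, the two ends of $B_i$ converge to points $p$ and $q$ as $i\to\infty$. In the given set choose an open disc $U$ meeting $\overline X$, with $p,q\notin\overline U$. Take $k$ such that $U$ misses the ends of $B_i$ for all $i\geq k$. If $U$ misses $\Lambda_{k+1}$, we are done. Otherwise $U$ meets some $B_i$ with $i>k$. Then $U$ lies in $B_i$ or meets a side of $B_i$. In either case $U\cap(B_{i-1}\cup B_i\cup B_{i+1})^{\mathrm o}$ meets $\overline X$, and this set misses $\Lambda_{i+3}$.\end{proof}

\begin{ul}\label{l8}If $X$ has a ladder, then alternative \textnormal{(b)} holds.\end{ul}

\begin{proof}We first show that $\overline X$ is not the union of three continua $M_1,M_2,M_3$ each of which has a point outside the other two. Suppose that it is. Choose open sets $U_j$ which meet $\overline X$ and miss $M_i$ for $i\neq j$. Then $U_j\cap\overline X\subset M_j$. By Lemma \ref{l7} we may assume that all three sets miss some $\Lambda_k$. Each $U_j$ is visited at arbitrarily large left times or at arbitrarily large right times. By symmetry we may assume that $U_1$ and $U_2$ are both visited at arbitrarily large left times.

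\medskip

\textit{Five nested crosscuts}: Choose left times $t_0<t_1<\dots<t_6$ with
$$f(t_1),f(t_3),f(t_5)\in U_2\quad\text{and}\quad f(t_2),f(t_4)\in U_1.$$
At $f(t_1),\ldots,f(t_5)$ take disjoint left sectors which lie in the corresponding sets $U_1,U_2$ and miss $f[0,t_6+1]$. In the sector at $f(t_j)$ draw a transverse open arc from $f(t_j)$ to a point of $X$ in that sector. Let $N$ be so large that $f[0,N]$ contains these five points, and stop each arc when it first returns to $f[0,N]$. We obtain disjoint crosscuts $g_1,\ldots,g_5$ of $\Omega_N$.

Let $I\subset\partial\Delta_N$ be the left copy of $f[0,t_6+1]$, and let $x_j\in I$ be the left copy of $f(t_j)$. The chord $g_j$ has one endpoint at $x_j$ and the other outside $I$. So it separates the points $x_i$ with $i<j$ from those with $i>j$, and it separates the chords $g_i$ in the same way. Since $t_0$ and $t_6$ are left times, the ray accumulates at both $x_0$ and $x_6$. Therefore it travels from $g_1$ to $g_5$ infinitely often.

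The strip in $\Omega_N$ between $g_1$ and $g_3$ thus has infinitely many crossings, all meeting $g_2$. Likewise the strip between $g_3$ and $g_5$ has infinitely many crossings, all meeting $g_4$. Increase $k$ so that $\Lambda_k\subset\Omega_N$. Since $\Lambda_k$ is connected and misses every $g_j$, it misses one of these two strips. Call that strip $\Sigma$. Its ends lie in $U_2$, and each of its crossings meets $U_1$.

\medskip

\textit{Separating $M_1$}: By Lemma \ref{l6}, $\Sigma$ has crossings $\delta_1<\delta_2<\delta_3<\delta_4$ whose parameter intervals contain no two-sided time. By connectedness, each of these intervals contains no left time or contains no right time. So each $\delta_j$ has, on one side, a thin open collar which misses $X$ and hence misses $\overline X$.

Push $\delta_2$ and $\delta_4$ slightly into their collars. This gives arcs $\delta_2^*$ and $\delta_4^*$ running across $\Sigma$ and missing $\overline X$, in the order $\delta_1<\delta_2^*<\delta_3<\delta_4^*$. Together with two arcs in the ends of $\Sigma$ they form a simple closed curve $J$. It misses $M_1$ because $U_2$ does. But $\delta_1$ and $\delta_3$ each contain a point of $U_1\cap X\subset M_1$, and these two points lie on opposite sides of $J$. This contradicts the connectedness of $M_1$.

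\medskip

\textit{Conclusion}: The rest is a classical argument (cf.\ \cite{bur}). Suppose that $\overline X=P\cup Q$ for proper subcontinua $P$ and $Q$. By Zorn's lemma, replace $P$ with a minimal subcontinuum of $P$ containing $\overline X\setminus Q$. Then replace $Q$ with a minimal subcontinuum of $Q$ containing $\overline X\setminus P$. Now $P\cup Q=\overline X$, and this fails if either continuum is replaced by a proper subcontinuum. If $P$ were the union of proper subcontinua $P_1$ and $P_2$, then each of $P_1,P_2,Q$ would have a point outside the other two. So $P$ is indecomposable, and by the same reasoning so is $Q$.\end{proof}

\section{Rays that have no ladder}

In this section we assume that $X$ has no ladder.

\begin{ul}\label{l9}If $\Gamma$ is an infinite set of crossings of a strip, then there are infinitely many pairwise-disjoint rich bands with sides in $\Gamma$. In particular, for each $N$ every rich band has a rich sub-band missing $f[0,N]$.\end{ul}

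\begin{proof}Take a strictly monotone sequence $\gamma_1,\gamma_2,\ldots$ in $\Gamma$. If the bands $[\gamma_i,\gamma_{i+1}]$, $i\geq k$, all had finitely many crossings, then those crossings listed in order would be a ladder. So infinitely many of the bands are rich. Infinitely many of the rich ones have indices of the same parity, and these are pairwise disjoint. The last assertion follows from Observation \ref{o5}.\end{proof}

Say that a band $C$ \textbf{refines} a band $B$ if every crossing of $C$ contains a crossing of $B$. This relation is transitive, and every sub-band of $B$ refines $B$. A refinement may also be much longer than $B$, as the next lemma shows.

\begin{ul}\label{l10}Let $B$ be a rich band, and let $D$ be a transverse disc with $D\cap B=\varnothing$ and $D^{\mathrm o}\cap X\neq\varnothing$. Then $B$ is refined by a rich band $C$ such that $C\cap D$ is one of the ends of $C$.\end{ul}

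\begin{proof}Let $e$ and $e'$ be the ends of $B$. Choose $N$ so that $f[0,N]$ contains the sides of $B$ and meets $\partial D$ at least twice. The components of $(\partial D\cup e\cup e')\setminus f[0,N]$ are finitely many disjoint crosscuts of $\Omega_N$.

Given $s>N$ with $f(s)\in D$, let $f[a,b]$ be the first crossing of $B$ after time $s$. Let $r$ be the last time before $a$ with $f(r)\in D$, and put $\delta=f[r,b]$. Then $\delta$ meets $D$ only at $f(r)$, and $f[a,b]$ is the only crossing of $B$ in $\delta$. There are infinitely many such arcs $\delta$. We keep an infinite family of them which all start on the same crosscut $c\subset\partial D$ and finish on the same crosscut $c'$, say $c'\subset e'$.

Let $P$ be the region inside $B$ bordered by $c'$. All crosscuts bordering $P$ lie in $e\cup e'$, and we divide them into two classes accordingly. One of them, say $g$, separates $c$ from $P$. Consider any $\delta$ in our family. Since $f(a,b)\subset P$, the arc $f[r,a]$ meets $g$, and $f(a)$ lies on a crosscut in $e$ bordering $P$. If $g\subset e'$, then by Proposition \ref{p4} the arc $f[r,a]$ would contain a crossing of $B$, which it does not. So $g\subset e$. Applying Proposition \ref{p4} again, we obtain:
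\begin{itemize}
\item[($*$)] every arc $f[t,t']\subset\Omega_N$ which meets both $c$ and $c'$ contains a crossing of $B$.
\end{itemize}
In particular each $\delta$ in our family meets $c'$ only at its last point.

Now discard all crosscuts except $c'$ and those in $\partial D$. For this smaller system, let $W$ be the region outside $D$ bordered by $c$. Each $\delta$ in our family runs through $W$ from $c$ to $c'$. So $W\cup c\cup c'$ is a strip with infinitely many crossings, and it meets $D$ only in $c$. By Lemma \ref{l9} it contains a rich band $C$, and by ($*$) this band refines $B$.\end{proof}

An \textbf{excursion} from a transverse disc $D$ is an arc $\delta=f[a,b]$ which meets $D$ exactly in its endpoints. The set $S^2\setminus(D\cup\delta)$ has two components, the \textbf{halves} determined by $\delta$.

\begin{ul}\label{l11}Let $B$ be a rich band, and let $D$ be a transverse disc with $D\cap B=\varnothing$ and $f(0)\in D^{\mathrm o}$. Then there is an excursion $\delta$ from $D$ such that each half determined by $\delta$ contains a rich sub-band of $B$.\end{ul}

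\begin{proof}It is enough to find $\delta$ such that each half contains infinitely many crossings of $B$. Indeed, Lemma \ref{l9} and Observation \ref{o5} then give a rich sub-band which misses $\delta$ and has its sides in a prescribed half. Being connected, it lies in that half.

Let $C$ be given by Lemma \ref{l10}. Take disjoint rich sub-bands $C_1,C_2$ of $C$, and put $c_i=C_i\cap D$. Choose $N$ so that $f(N)\in D^{\mathrm o}$ and $f[0,N]$ contains the sides of $C_1$ and $C_2$. We use the components of $\partial D\setminus f[0,N]$ as crosscuts. Each of them is contained in $c_1$ or disjoint from $c_1$. The regions outside $D$ are the pieces into which $S^2\setminus D$ is cut by the finitely many excursions in $f[0,N]$.

For $i=1,2$ there is a crosscut $a_i\subset c_i$ containing endpoints of infinitely many crossings of $C_i$. Let $G_i$ be the region outside $D$ bordered by $a_i$. All but finitely many of those crossings lie in $G_i\cup a_i$, so $G_i$ contains infinitely many crossings of $B$. If $G_1\neq G_2$, then some excursion in $f[0,N]$ separates $G_1$ from $G_2$ in $S^2\setminus D$, and we are done.

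Suppose that $G_1=G_2=G$. The ray travels from $a_1$ to $a_2$ infinitely often. Apply Proposition \ref{p4} to $G$, with the crosscuts contained in $c_1$ as one class and the remaining ones as the other. By the pigeonhole principle, $G$ is bordered by crosscuts $a\subset c_1$ and $a'\subset\partial D\setminus c_1$ such that the strip $\Sigma=G\cup a\cup a'$ has infinitely many crossings.

Every crossing of $\Sigma$ is an excursion. Followed from its endpoint in $a$, it sets out inside $C_1$ and finishes outside $C_1$. It misses the sides of $C_1$ and does not return to $c_1$, so it reaches the other end of $C_1$. Therefore it contains a crossing of $C_1$, and hence a crossing of $B$.

By Lemma \ref{l9}, $\Sigma$ contains two disjoint rich bands. So some crossing $\delta$ of $\Sigma$ has infinitely many crossings on either side of it. The two components of $G\setminus\delta$ lie in different halves determined by $\delta$, and each contains infinitely many crossings of $B$.\end{proof}

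\section{Proof of Theorem \ref{t1}}

By Lemma \ref{l8} we may assume that $X$ has no ladder. We will prove (a). Let $U_0,U_1,\ldots$ be those members of a countable base for $S^2$ which meet $X$. We construct rich bands $B_\sigma$, indexed by the finite binary sequences, and transverse discs $D_n$ such that for all $\sigma\in2^n$ and $i\in\{0,1\}$:
\begin{enumerate}
\item $B_{\sigma^\frown i}$ refines $B_\sigma$;
\item $B_{\sigma^\frown i}$ misses $f[0,n]$, and each of its crossings meets $U_n$;
\item $f(0)\in D_n^{\mathrm o}$ and $\operatorname{diam}D_n<2^{-n}$;
\item for distinct $\rho,\rho'\in2^{n+1}$, the bands $B_\rho$ and $B_{\rho'}$ lie in different halves determined by some excursion from $D_n$.
\end{enumerate}

\medskip

\textit{First step}: Take two disjoint transverse discs whose interiors meet $X$. For large $N$, the arc $f[0,N]$ cuts their boundaries into finitely many crosscuts. The ray passes from one disc to the other infinitely often, so infinitely many of its arcs join the same two crosscuts through the same region. This gives a strip with infinitely many crossings. By Lemma \ref{l9} it contains a rich band $B_\varnothing$.

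\medskip

\textit{Inductive step}: Suppose that $B_\sigma$ has been defined for all $\sigma\in2^n$. Fix $\sigma$ and a point $y\in U_n\cap X$. By Lemma \ref{l9}, $B_\sigma$ has a rich sub-band missing $y$. Apply Lemma \ref{l10} to this sub-band and a small transverse disc about $y$ in $U_n$. We get a rich refinement of $B_\sigma$ all of whose crossings meet $U_n$. Pass to a rich sub-band of it which misses $f[0,n]$, and provisionally let both $B_{\sigma^\frown0}$ and $B_{\sigma^\frown1}$ be this band. Do this for every $\sigma\in2^n$. Conditions (1) and (2) now hold.

None of the new bands contains $f(0)$, so there is a disc $D_n$ as in (3) which misses all of them. Treat the pairs $\rho\neq\rho'$ in $2^{n+1}$ one at a time. Apply Lemma \ref{l11} to $B_\rho$ and $D_n$ to get an excursion $\delta$. Replace $B_{\rho'}$ with a rich sub-band missing $\delta$; it lies in one half. Replace $B_\rho$ with a rich sub-band in the other half. Passing to sub-bands preserves (1), (2), and the separations already made. So after finitely many replacements (4) holds as well.

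\medskip

\textit{The semicontinua}: Fix $\tau\in2^\omega$. For each $m$, use (1) to choose arcs
$$\gamma_{m,0}\subset\gamma_{m,1}\subset\dots\subset\gamma_{m,m}$$
such that $\gamma_{m,n}$ is a crossing of $B_{\tau|n}$. By a diagonal argument, there is a sequence of values of $m$ along which, for every $n$, the arcs $\gamma_{m,n}$ converge in the Hausdorff metric. The limits are continua $K_\tau^n$ with
$$K^n_\tau\subset K_\tau^{n+1}\quad\text{and}\quad K^n_\tau\subset\overline X\cap B_{\tau|n}.$$
Then $S_\tau=\bigcup_nK_\tau^n$ is a semicontinuum in $\overline X$. By (2), $K_\tau^{n+1}$ meets $\overline{U_n}$, so $S_\tau$ is dense in $\overline X$. Also $K_\tau^m\subset B_{\tau|(n+1)}$ whenever $n\geq m$. By (2) again, $K^m_\tau$ misses every $f[0,n]$. Thus $S_\tau\subset\overline X\setminus X$.

Finally, suppose that $\tau\neq\tau'$ and that $S_\tau$ and $S_{\tau'}$ lie in one continuum component of $S^2\setminus X$. Then some continuum $Z\subset S^2\setminus X$ meets both $K^0_\tau$ and $K^0_{\tau'}$. Since $f(0)\notin Z$, by (3) there is $n$ such that $Z\cap D_n=\varnothing$ and $\tau|(n+1)\neq\tau'|(n+1)$. The continuum $Z$ misses every excursion from $D_n$, yet it meets both $B_{\tau|(n+1)}$ and $B_{\tau'|(n+1)}$. This contradicts (4). So the family $\{S_\tau:\tau\in2^\omega\}$ witnesses (a), and Theorem \ref{t1} is proved. \hfill$\blacksquare$

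\begin{proof}[Proof of Corollary \ref{c2}](i) In case (a) take both continua to be $\overline X$. In case (b) use the composants of the indecomposable continua.

(ii) A non-empty open set $U\subset\overline X$ meets one of the continua from (i), and so it meets each of the corresponding $\mathfrak c$ semicontinua. By the boundary bumping theorem \cite[Theorem 5.4]{nad}, each of them contains a non-degenerate continuum lying in $U$.

(iii) If (b) holds, then some non-empty open subset of $\overline X$ lies in an indecomposable subcontinuum $P$. Proper subcontinua of $P$ are nowhere dense in $P$, so $\overline X$ is connected im-kleinen at no point of that open set. Thus either hypothesis excludes (b).

(iv) A set of fewer than $\mathfrak c$ points misses one of the dense semicontinua, so its complement in $\overline X$ is connected. Each dense semicontinuum contains a finite $\varepsilon$-dense set, and hence an $\varepsilon$-dense continuum.\end{proof}

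\section{Two examples}

\begin{ue}\label{e1}\textit{There is a bounded self-entwined plane ray whose closure is separated by a countable set.}

Let $s_n=(-1/n,0)$ and $F=\{0\}\cup\{-1/n:n\geq1\}$. Consider the Jordan domain
$$G^+=\{(x,y):-2<x<1\text{ and }\operatorname{dist}(x,F)<y<2\}$$
and its reflection $G^-$ in the $x$-axis. We recursively choose arcs $\lambda_n$ from $s_n$ to $s_{n+1}$, which span $\overline{G^+}$ for odd $n$ and $\overline{G^-}$ for even $n$.

At stage $n$, remove the earlier arcs from the relevant domain, and let $G_n$ be the remaining component with the origin on its boundary. It is a Jordan domain whose boundary contains $s_n$, $s_{n+1}$, and all earlier arcs of the same parity as $n$. Let $\lambda_n$ span $\overline{G_n}$ and pass within $1/n$ of every point of $\overline{G_n}$.

Then $X=\bigcup_n\lambda_n$ is a ray. It is self-entwined, because $\lambda_m$ lies within $1/n$ of $\lambda_n$ whenever $n>m$ and $n-m$ is even. The continuum $\overline X$ has points on both sides of the $x$-axis, and it meets the axis only in $F\times\{0\}$. Every dense connected subset of $\overline X$ must meet this countable set. So $\overline X$ does not contain uncountably many disjoint dense semicontinua. By Theorem \ref{t1} it is the union of two indecomposable continua, and it is not itself indecomposable. A similarly arranged union of two Knaster continua appears in \cite{cmt}.\end{ue}

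\begin{ur}In Example \ref{e1}, any infinitely many of the odd arcs have union dense in the union of all odd arcs. Hence the latter union is connected, and the same is true for the even arcs. So the space $X$ is the union of two proper, relatively closed, connected sets. This gives a negative answer to the question in \cite{lip4} of whether every recurrent one-to-one plane image of $[0,\infty)$ is an indecomposable connected space.\end{ur}

\begin{ue}\label{e2}\textit{There is a bounded self-entwined plane ray whose closure is hereditarily decomposable.}

We pinch the Knaster buckethandle continuum $K$; related modifications of $K$ were used for other purposes in \cite{lip5,lip6}. Recall that $K$ is indecomposable, that its non-degenerate proper subcontinua are arcs, and that all but one of its composants are one-to-one images of $\mathbb R$. In its usual position, the part $K^+$ of $K$ in the closed upper half-plane is a Cantor set of concentric semicircles.

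Let $T$ be the vertical segment joining the tops of the smallest and largest of these semicircles. The closures of the components of $T\setminus K$ form a null sequence of disjoint arcs. Collapse each of them to a point. By Moore's theorem \cite{moo} the quotient of the plane is again a plane. Let $\pi$ be the quotient map, let $E$ be the countable set of images of the collapsed arcs, and put $Y=\pi(K)=\pi(K\cup T)$. Note that $\pi$ is a homeomorphism over the complement of $E$.

Choose a composant of $K$ which is a one-to-one image of $\mathbb R$ and misses $\pi^{-1}(E)$. By indecomposability, one of its two halves is a ray with all tails dense in $K$. The image of this ray is a self-entwined ray with closure $Y$.

The continuum $Y$ is decomposable, since $\pi(K^+)=\pi(K^+\cup T)$ is a proper subcontinuum with interior. Suppose that $Z\subsetneq Y$ is a non-degenerate indecomposable continuum. Some composant $S$ of $Z$ misses $E$. The closure $A$ of $\pi^{-1}(S)$ is a subcontinuum of $K$ with $\pi(A)=Z$, so $A$ is proper and hence an arc. Then $Z$ is locally connected, which is impossible. Thus $Y$ is hereditarily decomposable.\end{ue}

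\end{document}
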